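\documentclass[a4paper, 11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\zsz}{\mathbb{Z}/2\mathbb{Z}}
\newcommand{\si}{\sigma}
\newcommand{\dbar}{\bar\partial}
\newcommand{\rhl}{\Rr H^0(X;L^d)}
\newcommand{\Crit}{\mathrm{Crit}}

\newenvironment{preuve}[1][]
{\vskip 2mm \noindent{\bf Proof#1. }}{\hfill$\Box$ \vskip 2mm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{Why is the total Betti number of \\ a random real hypersurface so small?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{\textbf{Abstract}}
We give a short proof that a random real hypersurface of degree $d$ in a smooth
$n$-dimensional real projective manifold has expected total Betti number
$O(d^{n/2})$, a result due to Gayet and Welschinger. We count the critical points
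of the defining section. In a ball of size $1/\sqrt d$, they form the fiber of a
map over an independent random point, so that a change of variables bounds their
mean number. Beyond Cauchy's inequalities, the only analytic input is
H\"ormander's $L^2$-estimate.

\section*{Introduction}

Harnack and Klein showed that the genus of a real algebraic curve limits the
number of its real components, and Thom \cite{Thom} extended their inequality to
all dimensions: the real locus of a real projective manifold never has more
homology modulo two than its complex locus. For a hypersurface of degree $d$ in a
fixed manifold of dimension $n$, this allows a total Betti number of order $d^n$.
Typical hypersurfaces are far from this bound. On the projective line, Kostlan
\cite{Kostlan} and Shub and Smale \cite{SS} found that a random polynomial of
degree $d$ has on average $\sqrt d$ real roots.

What happens in higher dimensions? Damien Gayet and Jean-Yves Welschinger
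\cite[Theorem 1]{GW} proved that for $n>1$ the expected total Betti number is
$o(d^n)$, and that it is $O(d^{n/2}(\log d)^n)$ on surfaces and on products of
curves. Our purpose is to give a simple proof of the following statement, which
implies all of these estimates.

\begin{theorem}\label{main}
Let $X$ be a smooth real projective manifold of dimension $n\geq 1$ and let $L$ be
a real holomorphic line bundle on $X$ with a real Hermitian metric of positive
curvature. Then, as $d$ tends to infinity, the real zero locus of a random real
section of $L^d$ has expected total Betti number $O(d^{n/2})$.
\end{theorem}

The probability measure is that of \cite{GW}. It comes from the $L^2$-scalar
product and is recalled in \S\ref{notations}. Theorem \ref{main} is not new. Gayet
and Welschinger obtained it, with an explicit constant, in their later paper
\cite{GW2}, and showed in \cite{GW3} that the exponent is optimal when $X$ has real
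points. The proof in \cite{GW2}, which is the closest to ours, restricts an
auxiliary Morse function to the hypersurface. It expresses the density of the
critical points by the coarea formula on an incidence variety, a form of the
Kac--Rice formula, and evaluates this density by means of Tian's asymptotically
orthonormal peak sections up to order two \cite{Tian}. An auxiliary Morse function
and a Kac--Rice count are also used in \cite{LS} for Kostlan polynomials and in
\cite{Wigman} for stationary fields, while \cite{Lin} goes through the total
curvature of the zero set.

Our proof computes no density and uses no asymptotic expansion, whether of peak
sections or of the Bergman kernel. We first bound the total Betti number by the
number of critical points of the section $\si$ itself, plus a constant. In a ball
of size $1/\sqrt d$, we then write the equation of these critical points as
$G_\si=0$, where $G_\si$ is a map to $\Rr^n$ which is linear in $\si$. We normalize
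it so that for $n$ suitable sections $\si_1,\dots,\si_n$, the maps $G_{\si_j}$ are
\emph{constant}, equal to the vectors of the standard basis. For
$\si=\tau-\sum a_j\si_j$, with $\tau$ orthogonal to all the $\si_j$, the equation
becomes
$$G_\tau=a,$$
and the random point $a\in\Rr^n$ is independent of $\tau$. The mean number of
solutions is thus controlled by the integral of the Jacobian of $G_\tau$, which is
bounded thanks to Cauchy's inequalities. Finally, $O(d^{n/2})$ such balls cover the
real locus of $X$.

Each of these steps has antecedents. The norm of a section is the Morse function in
Bott's proof of the Lefschetz theorem \cite{Bott}. Critical points of a random
function serve to bound the number of components of its zero set in
\cite{Nicolaescu}, \cite{FLL} and \cite{SW}. Counting critical points on average by
integrating a Jacobian goes back to Chern and Lashof \cite{CL}, and the same
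change of variables underlies the Kac--Rice formula. Splitting off a Gaussian
coordinate along a test function is the barrier method of Nazarov and Sodin
\cite{NS}, used there and in \cite{GW3} for lower bounds. The sections $\si_j$ are
a crude version of the peak sections of \cite{Tian}. We only claim the way in which
these ideas are combined.

Section \ref{section Morse} contains the topological step and Section
\ref{section random} the probabilistic one. Neither involves complex geometry. In
Section \ref{section real}, we construct the sections $\si_j$ and prove Theorem
\ref{main}.

\tableofcontents

\section{Betti numbers and critical points of sections}\label{section Morse}

In this section, $M$ is a closed smooth manifold and $\si$ is a smooth section of a
real line bundle over $M$ equipped with a Euclidean metric. We write $b_*$ for the
total dimension of homology with coefficients in $\zsz$. In a local trivialization
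of norm one, $\si$ is given by a function $f$, which is well defined up to sign.

\begin{definition}\label{def critical}
The critical points of $\si$ are those of these local functions $f$, and their set
is denoted by $\Crit(\si)$. The section $\si$ is said to be Morse if all of them are
nondegenerate.
\end{definition}

\begin{lemma}\label{lemma Morse}
If $\si$ is Morse and vanishes transversally, then its zero set $Z$ satisfies
$$b_*(Z)\leq b_*(M)+\#\Crit(\si).$$
\end{lemma}

\begin{preuve}
The set $\Crit(\si)$ is finite and disjoint from $Z$. For $t>0$ small enough,
$M_t=\{|\si|^2\leq t\}$ therefore avoids $\Crit(\si)$ and lies in a tubular
neighborhood of $Z$. In particular $Z$ is a retract of $M_t$, so that
$b_*(Z)\leq b_*(M_t)$.

Outside $Z$, the smooth function $|\si|^2=f^2$ has the same critical points as
$\si$, and its Hessian $2f\nabla^2f$ at such a point is nondegenerate. By Morse
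theory \cite[\S 3]{Milnor}, $M$ is obtained from $M_t$, up to homotopy, by attaching
one cell for each of these points. Hence $b_*(M,M_t)\leq\#\Crit(\si)$. We conclude
by the exact sequence of the pair, which gives $b_*(M_t)\leq b_*(M)+b_*(M,M_t)$.
\end{preuve}

\section{Random functions and their critical points}\label{section random}

We now bound the expected number of critical points of a random function in a ball.
The bound does not depend on the dimension of the space from which the function is
drawn.

\subsection{Notations and statement}

Let $B$ be the open unit ball of $\Rr^n$ and $(\epsilon_1,\dots,\epsilon_n)$ be the
standard basis. For a smooth function $f$ on $B$, set
$\|f\|_{C^2}=\sup_B\max(|f|,|\nabla f|,\|\nabla^2f\|)$, matrices being given the
operator norm. A Euclidean space $V$ of finite dimension $N$ carries the Gaussian
probability measure $d\mu_V(\si)=\pi^{-N/2}\exp(-\|\si\|^2)\,d\si$.

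\begin{definition}\label{def controlled}
Let $K\geq 1$. A linear map $\si\in V\mapsto f_\si\in C^\infty(B,\Rr)$ is said to be
$K$-controlled if
\begin{itemize}
\item[(a)] $\|f_\si\|_{C^2}\leq K\|\si\|$ for every $\si\in V$, and
\item[(b)] there exist $\si_1,\dots,\si_n\in V$ with $\|\si_j\|\leq K$ and
$|\nabla f_{\si_j}(0)-\epsilon_j|\leq\frac{1}{4n}$ for every $j$.
\end{itemize}
\end{definition}

These conditions are close to those which Nazarov and Sodin \cite{NS2} impose on
covariance kernels under the name of controllability.

\begin{proposition}\label{prop random}
Let $\si\in V\mapsto f_\si$ be $K$-controlled and let $r=\frac{1}{4nK^2}$. Then, for
almost every $\si$, the critical points of $f_\si$ in the ball $rB$ are
nondegenerate. Moreover, the expectation of their number $\nu(\si)$ is bounded by a
constant which only depends on $n$ and $K$.
\end{proposition}

We use two classical facts about a smooth map $G$ from an open set $U\subset\Rr^n$
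to $\Rr^n$. Almost every point of $\Rr^n$ is a regular value of $G$ (Sard's
theorem), and the change of variables formula with multiplicities
\cite[Theorem 3.2.3]{Federer} reads
\begin{equation}\label{area}
\int_{\Rr^n}\#G^{-1}(a)\,da=\int_U|\det DG(y)|\,dy.
\end{equation}

\subsection{Proof of Proposition \ref{prop random}}

Let $A(y)$ be the matrix with columns
$\nabla f_{\si_1}(y),\dots,\nabla f_{\si_n}(y)$. By (a) and (b), we have
$\|\partial_iA\|\leq nK^2$, and for $y\in rB$ the $j$-th column is within
$\frac1{4n}+K^2r=\frac1{2n}$ of $\epsilon_j$. Thus $\|A-\mathrm{Id}\|\leq\frac12$ and
$\|A^{-1}\|\leq2$ on $rB$. For $\si\in V$, set
$$G_\si=A^{-1}\nabla f_\si: rB\to\Rr^n.$$
The zeros of $G_\si$ are the critical points of $f_\si$ in $rB$. The formula
$$\partial_iG_\si=A^{-1}\partial_i\nabla f_\si-A^{-1}(\partial_iA)A^{-1}\nabla f_\si$$
shows that such a point is nondegenerate exactly when $DG_\si$ is invertible there.
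It also shows that on $rB$,
\begin{equation}\label{derivative}
|\partial_iG_\si|\leq 6nK^3\|\si\|.
\end{equation}

By construction, $G_{\si_j}$ is the constant map $\epsilon_j$. In particular, the
$\si_j$ are linearly independent. Let $W$ be the orthogonal complement of their span
and write $\si=\tau-\sum_ja_j\si_j$, with $\tau\in W$ and $a\in\Rr^n$. Then
$$G_\si=G_\tau-a,\quad\text{so that}\quad\nu(\si)=\#G_\tau^{-1}(a).$$
The parallelepiped spanned by the $\si_j$ has volume $J\leq K^n$, whence
$$d\mu_V(\si)=\pi^{-n/2}J\exp\Big(-\big\|\sum_ja_j\si_j\big\|^2\Big)\,da\,d\mu_W(\tau)
\leq K^n\,da\,d\mu_W(\tau).$$

The set of $\si$ for which $f_\si$ has a degenerate critical point in $rB$ is a
countable union of compact sets. For fixed $\tau$, it corresponds to the critical
values $a$ of $G_\tau$, so it is negligible by the theorems of Sard and Fubini.
Outside this set, $\nu$ is lower semicontinuous, hence measurable. Now (\ref{area})
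gives
$$\int_V\nu\,d\mu_V\leq K^n\int_W\int_{\Rr^n}\#G_\tau^{-1}(a)\,da\,d\mu_W(\tau)
=K^n\int_{rB}\int_W|\det DG_\tau(y)|\,d\mu_W(\tau)\,dy.$$
For fixed $y$, the determinant is a signed sum of $n!$ products of $n$ linear forms
in $\tau$, each of norm at most $6nK^3$ by (\ref{derivative}). A linear form of norm
one has $n$-th absolute moment $m_n=\pi^{-1/2}\int_\Rr|t|^n\exp(-t^2)\,dt$, whatever
the dimension of $W$. By H\"older's inequality, the last integral over $W$ is
therefore at most $n!\,(6nK^3)^nm_n$, and the result follows. \hfill$\Box$

\section{The upper bound for random real hypersurfaces}\label{section real}

It remains to check that real holomorphic sections, seen at the scale $1/\sqrt d$,
satisfy Definition \ref{def controlled} with a constant independent of $d$.

\subsection{Notations and statement}\label{notations}

Let $X$ and $L$ be as in Theorem \ref{main}. We denote by $c_X$ and $c_L$ their
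antiholomorphic involutions and by $\Rr X$ the fixed locus of $c_X$. The metric
$|\cdot|$ of $L$ is smooth and invariant under $c_L$, and its curvature $\omega$ is a
K\"ahler form. Smooth sections of $L^d$, as well as forms with values in $L^d$, are
given the norm
$$\|u\|^2=\int_X|u|^2\,d\mathrm{vol},\quad\text{where }
d\mathrm{vol}=\frac{\omega^n}{\int_X\omega^n}.$$
A section is real if it is fixed by the antilinear isometry
$u\mapsto c_{L^d}\circ u\circ c_X$. The real holomorphic sections form a Euclidean
space $\rhl$, and $E_\Rr$ denotes the expectation for its Gaussian measure. For a
quantity which only depends on the zero set, this is the same as the average over
the real linear system for the Fubini--Study measure.

A section $\si\in\rhl$ restricts to a section $\si_{|\Rr X}$ of the Euclidean line
bundle of real points of $L^d$, whose zero set we denote by $\Rr C_\si$. For large
$d$, Bertini's theorem shows that $\si_{|\Rr X}$ vanishes transversally for all $\si$
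outside a proper algebraic subset, hence almost surely. Theorem \ref{main} asserts
that $E_\Rr(b_*(\Rr C_\si))=O(d^{n/2})$. We deduce it from the following result.

\begin{theorem}\label{theo critical}
Under the hypotheses of Theorem \ref{main} and for $d$ large enough, $\si_{|\Rr X}$
is Morse for almost every $\si\in\rhl$, and
$E_\Rr\big(\#\Crit(\si_{|\Rr X})\big)=O(d^{n/2})$.
\end{theorem}

\subsection{Real trivializations and peak sections}

We need only the following weak form of the $L^2$-estimate for $\dbar$, without any
singular weight.

\begin{theorem}[H\"ormander \cite{Hormander}, see {\cite[Chapter VIII, \S 6]{Demailly}}]
\label{theo Hormander}
Let $L$ be a holomorphic Hermitian line bundle of positive curvature over a smooth
complex projective manifold. There exists $d_0$ such that for every $d\geq d_0$ and
every smooth $\dbar$-closed $(0,1)$-form $\alpha$ with values in $L^d$, the equation
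$\dbar v=\alpha$ has a smooth solution with $\|v\|\leq\|\alpha\|$.
\end{theorem}

Let $\Pi$ be the orthogonal projection onto $H^0(X;L^d)$. If $u$ is a smooth section
and $v$ is the solution associated with $\alpha=\dbar u$, then $u-v$ is holomorphic.
Hence, for $d\geq d_0$,
\begin{equation}\label{projection}
\|u-\Pi u\|\leq\|\dbar u\|.
\end{equation}
Moreover $\Pi u$ is real whenever $u$ is, because the isometry
$u\mapsto c_{L^d}\circ u\circ c_X$ preserves $H^0(X;L^d)$.

A holomorphic chart is called real if it turns $c_X$ into complex conjugation. The
next lemma is the usual choice of trivializations, made uniformly.

\begin{lemma}\label{lemma chart}
Every point of $\Rr X$ is the origin of a real chart $\{z\in\Cc^n,\ |z|<5\}$ with the
following property. For every $x\in B\subset\Rr^n$, the bundle $L$ has a real
holomorphic trivialization $e_x$ over this chart whose potential
$\varphi_x(z)=-\log|e_x(x+z)|$ satisfies, for $|z|\leq3$,
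$$\varphi_x(0)=0,\qquad\varphi_x(z)\geq\kappa|z|^2,\qquad
\|\nabla^2\varphi_x(z)\|\leq\kappa^{-1},$$
where $\kappa>0$ does not depend on $x$.
\end{lemma}

\begin{preuve}
Take a real chart centered at the given point and a real holomorphic trivialization
$e$ over it. Set $\varphi=-\log|e|$ and, for real $x$,
$$P_x(z)=\varphi(x)+2\sum_j\frac{\partial\varphi}{\partial z_j}(x)z_j
+\sum_{j,k}\frac{\partial^2\varphi}{\partial z_j\partial z_k}(x)z_jz_k.$$
This polynomial has real coefficients since $\varphi(\bar z)=\varphi(z)$. The
trivialization $e_x(x+z)=\exp(P_x(z))\,e(x+z)$ is thus real, and by Taylor's formula
its potential is
$$\varphi(x+z)-\Re P_x(z)=
\sum_{j,k}\frac{\partial^2\varphi}{\partial z_j\partial\bar z_k}(x)z_j\bar z_k+O(|z|^3),$$
uniformly for $x$ near the origin. The Hermitian form on the right is positive
definite because the curvature is positive. The required estimates therefore hold
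for $|x|\leq\rho$ and $|z|\leq3\rho$ if $\rho$ is small enough, and we multiply the
coordinates by $1/\rho$.
\end{preuve}

Fix such a chart and a point $x\in B$. For a smooth real section $u$ of $L^d$ and for
$w\in\Cc^n$ with $|w|<3\sqrt d$, define $F_u$ and $\psi$ by
$$u\Big(x+\frac w{\sqrt d}\Big)=d^{n/2}F_u(w)\,e_x^d\Big(x+\frac w{\sqrt d}\Big),
\qquad\psi(w)=d\cdot\varphi_x\Big(\frac w{\sqrt d}\Big).$$
Let $f_u$ be the restriction of $F_u\exp(-\psi)$ to the real ball $B$. Up to the
factor $d^{n/2}$ and the change of scale, $f_u$ is the real function which represents
$u_{|\Rr X}$ in the trivialization $e_x^d/|e_x^d|$ of norm one, as in Definition
\ref{def critical}.

\begin{proposition}\label{prop controlled}
There exist $K\geq1$ and $d_1$ such that for every $d\geq d_1$ and every $x\in B$, the
map $\si\in\rhl\mapsto f_\si$ is $K$-controlled.
\end{proposition}

\begin{preuve}
All constants below are independent of $x$ and $d$. By Lemma \ref{lemma chart}, we
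have $\psi(0)=0$ and $\psi(w)\geq\kappa|w|^2$, so that $\nabla\psi(0)=0$, and also
$\|\nabla^2\psi\|\leq\kappa^{-1}$. Hence $\psi$ is uniformly bounded in $C^2$-norm on
$\{|w|\leq2\}$. In the variable $w$, the measure $|u|^2d\mathrm{vol}$ lies between
two positive constant multiples of $|F_u|^2\exp(-2\psi)\,dw$, where $dw$ is the
Lebesgue measure of $\Cc^n$. Consequently, if $F_u$ is holomorphic on $\{|w|<2\}$,
Cauchy's inequalities give
\begin{equation}\label{Cauchy}
\|f_u\|_{C^2}\leq K_1\Big(\int_{|w|<2}|F_u|^2\,dw\Big)^{1/2}\leq K_2\|u\|.
\end{equation}
This proves (a).

To prove (b), fix a smooth radial function $\chi:\Cc^n\to[0,1]$ which equals one on
$\{|z|\leq2\}$ and has compact support in $\{|z|<3\}$. For $1\leq j\leq n$, define a
smooth real section $u_j$ by
$$u_j(x+z)=d^{(n+1)/2}\chi(z)\,z_j\,e_x^d(x+z),$$
extended by zero. On $\{|w|<2\}$ we have $F_{u_j}(w)=w_j$, so that
$\nabla f_{u_j}(0)=\epsilon_j$. Furthermore,
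$$\|u_j\|^2\leq K_3\int_{\Cc^n}|w|^2\exp(-2\kappa|w|^2)\,dw
\quad\text{and}\quad
\|\dbar u_j\|\leq K_4\,d^{(n+1)/2}\exp(-4\kappa d),$$
the latter because $\varphi_x\geq4\kappa$ on the support of $\dbar\chi$.

Set $\si_j=\Pi u_j\in\rhl$. Its norm is at most $\|u_j\|$, hence bounded. Since
$F_{\si_j-u_j}$ is holomorphic on $\{|w|<2\}$, inequalities (\ref{Cauchy}) and
(\ref{projection}) yield, for $d\geq d_0$,
$$|\nabla f_{\si_j}(0)-\epsilon_j|\leq K_2\|\si_j-u_j\|
\leq K_2K_4\,d^{(n+1)/2}\exp(-4\kappa d).$$
This is less than $\frac1{4n}$ for large $d$, which proves (b).
\end{preuve}

\subsection{Proofs of Theorems \ref{theo critical} and \ref{main}}

\begin{preuve}[ of Theorem \ref{theo critical}]
By compactness, $\Rr X$ is covered by the real unit balls $B$ of finitely many charts
given by Lemma \ref{lemma chart}. Choose $K$ and $d_1$ such that Proposition
\ref{prop controlled} holds in all of them, and let $r=\frac1{4nK^2}$ and $d\geq d_1$.
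Each of these unit balls is covered by $O(d^{n/2})$ balls $x+\frac r{\sqrt d}B$ with
$x\in B$. The critical points of $\si_{|\Rr X}$ in such a small ball correspond to
those of $f_\si$ in $rB$. By Proposition \ref{prop random}, they are almost surely
nondegenerate and their expected number is bounded independently of $x$ and $d$.
Summing over the small balls gives the result.
\end{preuve}

\begin{preuve}[ of Theorem \ref{main}]
For large $d$, the section $\si_{|\Rr X}$ is almost surely Morse and transverse to the
zero section. Lemma \ref{lemma Morse} and Theorem \ref{theo critical} then give
$$E_\Rr\big(b_*(\Rr C_\si)\big)\leq b_*(\Rr X)+E_\Rr\big(\#\Crit(\si_{|\Rr X})\big)
=O(d^{n/2}),$$
as claimed.
\end{preuve}

\subsection{Final remarks}

1. In \cite{GW}, the real critical points of a Lefschetz pencil are counted among the
complex ones lying within $\log d/\sqrt d$ of $\Rr X$, by means of the
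Poincar\'e--Martinelli formula. The logarithms and the restrictions on $X$ come from
that method. Here the count takes place on $\Rr X$. As there is no pencil or auxiliary
function, no base locus or critical locus needs separate treatment, and there is no
induction on the dimension.

2. In \cite{GW} and \cite{GW2}, peak sections are built for all jets of order at most
two, and one needs to know that they are asymptotically orthogonal to each other and
to the sections vanishing to higher order. We use $n$ sections and estimate no scalar
product between them, since Definition \ref{def controlled} only involves
inequalities on norms. For the same reason, Theorem \ref{main} remains true for any
sequence of Euclidean norms on the spaces $\rhl$ which are equivalent to the
$L^2$-norms uniformly in $d$. The proof also applies to homology with coefficients in
any field.

3. The argument gives the optimal exponent but a poor constant. It does not recover
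the equidistribution theorems of \cite{GW} and \cite{GW2}, nor the explicit bounds on
individual Betti numbers in \cite{GW2}, which rest on the finer computations made
there.

\begin{thebibliography}{99}

\bibitem{Bott} R. Bott, \emph{On a theorem of Lefschetz}, Michigan Math. J.
\textbf{6} (1959), 211--216.

\bibitem{CL} S.-S. Chern and R. K. Lashof, \emph{On the total curvature of immersed
manifolds. II}, Michigan Math. J. \textbf{5} (1958), 5--12.

\bibitem{Demailly} J.-P. Demailly, \emph{Complex analytic and differential geometry},
online book, Institut Fourier, Grenoble, 2012.

\bibitem{Federer} H. Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem{FLL} Y. V. Fyodorov, A. Lerario and E. Lundberg, \emph{On the number of
connected components of random algebraic hypersurfaces}, J. Geom. Phys. \textbf{95}
(2015), 1--20.

\bibitem{GW} D. Gayet and J.-Y. Welschinger, \emph{What is the total Betti number of a
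random real hypersurface?}, J. Reine Angew. Math. \textbf{689} (2014), 137--168,
arXiv:1107.2288.

\bibitem{GW2} D. Gayet and J.-Y. Welschinger, \emph{Betti numbers of random real
hypersurfaces and determinants of random symmetric matrices}, J. Eur. Math. Soc.
\textbf{18} (2016), 733--772, arXiv:1207.1579.

\bibitem{GW3} D. Gayet and J.-Y. Welschinger, \emph{Lower estimates for the expected
Betti numbers of random real hypersurfaces}, J. London Math. Soc. \textbf{90} (2014),
105--120, arXiv:1303.3035.

\bibitem{Hormander} L. H\"ormander, \emph{$L^2$ estimates and existence theorems for the
$\dbar$ operator}, Acta Math. \textbf{113} (1965), 89--152.

\bibitem{Kostlan} E. Kostlan, \emph{On the distribution of roots of random polynomials},
From Topology to Computation: Proceedings of the Smalefest, Springer, 1993, 419--431.

\bibitem{LS} A. Lerario and M. Stecconi, \emph{Maximal and typical topology of real
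polynomial singularities}, arXiv:1906.04444.

\bibitem{Lin} Z. Lin, \emph{On the topology of Gaussian random zero sets},
arXiv:2205.01065.

\bibitem{Milnor} J. Milnor, \emph{Morse theory}, Annals of Mathematics Studies 51,
Princeton University Press, 1963.

\bibitem{NS} F. Nazarov and M. Sodin, \emph{On the number of nodal domains of random
spherical harmonics}, Amer. J. Math. \textbf{131} (2009), 1337--1357.

\bibitem{NS2} F. Nazarov and M. Sodin, \emph{Asymptotic laws for the spatial
distribution and the number of connected components of zero sets of Gaussian random
functions}, arXiv:1507.02017.

\bibitem{Nicolaescu} L. I. Nicolaescu, \emph{Critical sets of random smooth functions on
compact manifolds}, arXiv:1101.5990.

\bibitem{SW} P. Sarnak and I. Wigman, \emph{Topologies of nodal sets of random band
limited functions}, arXiv:1510.08500.

\bibitem{SS} M. Shub and S. Smale, \emph{Complexity of Bezout's theorem. II. Volumes and
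probabilities}, Computational Algebraic Geometry, Progr. Math. 109, Birkh\"auser, 1993,
267--285.

\bibitem{Thom} R. Thom, \emph{Sur l'homologie des vari\'et\'es alg\'ebriques r\'eelles},
Differential and Combinatorial Topology, Princeton University Press, 1965, 255--265.

\bibitem{Tian} G. Tian, \emph{On a set of polarized K\"ahler metrics on algebraic
manifolds}, J. Differential Geom. \textbf{32} (1990), 99--130.

\bibitem{Wigman} I. Wigman, \emph{On the expected Betti numbers of the nodal set of
random fields}, arXiv:1903.00538.

\end{thebibliography}

\end{document}
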